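# A short local proof of accessibility from the shift locus for meromorphic maps with two asymptotic values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen proved that, in a family of meromorphic maps with two asymptotic values, virtual centers, parabolic parameters and Misiurewicz parameters are accessible from the shift locus. We give a short proof that uses only textbook results. It needs no model space, quasiconformal surgery, parametrization of the shift locus, transversality or parabolic implosion.

## 1. The theorem

Fix $\rho$ with $0<|\rho|<1$. For $\lambda\in\Lambda=\mathbb C\setminus\{0,\rho/2\}$ put

$$f_\lambda(z)=\frac{e^{2z}-1}{e^{2z}/\lambda-1/\mu},\qquad \frac1\lambda-\frac1\mu=\frac2\rho. \tag{1}$$

This map has the two asymptotic values $\lambda$ and $\mu=\mu(\lambda)$, and it fixes $0$ with multiplier $\rho$. Let $A_\lambda$ be the basin of attraction of $0$. The *shift locus* is
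$$\mathcal S=\{\lambda\in\Lambda:\ \lambda,\mu\in A_\lambda\}.$$
A parameter is *accessible from* $\mathcal S$ if it is the limit, as $t\to\infty$, of a continuous curve $[0,\infty)\to\mathcal S$.

**Theorem.** *A parameter $\lambda_0\in\Lambda$ is accessible from $\mathcal S$ in each of the following cases:*

*(i) an iterate of $f_{\lambda_0}$ maps an asymptotic value to $\infty$;*

*(ii) an iterate of $f_{\lambda_0}$ maps an asymptotic value to a repelling periodic point;*

*(iii) $f_{\lambda_0}$ has a parabolic cycle.*

A *virtual center* is a limit of parameters having attracting cycles of a fixed period whose multipliers tend to $0$. In §3 we check that every virtual center in $\Lambda$ satisfies (i), and we also treat the virtual centers at the punctures $\infty$ and $\rho/2$. So we obtain the full Main Theorem of [CJK1].

### Previous work

The only earlier proof known to me is that of Chen, Jiang and Keen [CJK1]. It codes the Julia set of a model map by sequences, tessellates the model's basin, and builds an infinite tree there. It then transfers paths in the tree to parameter space and studies their endpoints. The transfer uses a homeomorphism constructed by quasiconformal surgery in [CJK2].

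Virtual centers were studied in [FK]. More recently, [ABF] gave a shorter proof that the Mandelbrot-like set of this family is connected and full, and [CJK3] proved transversality at virtual centers.

For quadratic polynomials, the analogues of (ii) and (iii) are due to Douady and Hubbard [DH], who used parabolic implosion for (iii). Schleicher [Sc] and Milnor [Mi2] replaced implosion by the global combinatorics of parameter rays. Deniz [De] used implosion to prove a local version for general families, assuming that an invariant curve lands at a nonpersistent parabolic fixed point with one petal.

None of these results is used below.

### What is new

The statement is that of [CJK1], and the proof is new. We start at the given parameter and work near it, so no global description of $\mathcal S$ is needed.

- In case (i), we send an iterate of the asymptotic value to $-\infty$ along the real axis.
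- In case (ii), the curve comes from the contraction principle.
- In case (iii), we sort nearby parameters by where one invariant curve lands. This gives two disjoint open sets, and a path in $\mathcal S$ must run between them. This separation argument replaces both implosion and combinatorics.

Cases (ii) and (iii) need an invariant curve landing at the periodic point. We construct one by a pigeonhole argument (Lemma 4).

Several ideas are borrowed. Lemma 1(a) reflects the link between virtual centers and prepoles in [FK]. Lemma 2 is the classical shrinking lemma. Lemmas 3 and 4 are analogues of the polynomial landing theorems of Sullivan, Douady and Hubbard [Mi1, §18]. Pullback proofs in the spirit of Lemma 4 appear for entire maps in [MB, BL]. Stability of landing, and perturbing a parabolic point to a repelling one that keeps its rays, are used as in [DH, Mi2].

### Tools

Besides basic complex analysis, Sard's theorem and the classification of 1-manifolds, we use four classical facts.

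**(F) Fatou** [Be, §4.3]. For a transcendental meromorphic or entire map, the immediate basin of each attracting cycle contains a singular value. So does each cycle of parabolic domains.

**(K) Koenigs** [Mi1, §8]. A repelling fixed point has a linearizing coordinate that depends holomorphically on parameters.

**(L) Leau–Fatou** [Mi1, §10]. A germ $\zeta(1+b\zeta^\nu+\cdots)$ with $b\ne0$ has $\nu$ attracting petals. They can be chosen to cover all small $\zeta\neq0$ with $|\arg(b\zeta^\nu)|\ge\pi/4$.

**(S) Snail lemma** [Mi1, §16]. Let $G$ be a holomorphic germ fixing $e$. If a curve $\gamma(t)\ne e$ tends to $e$ and satisfies $G(\gamma(t))=\gamma(t+1)$, then $|G'(e)|<1$ or $G'(e)=1$.

## 2. Preliminaries

The map $f_\lambda$ is a Möbius transformation of $e^{2z}$. So it is a covering $\mathbb C\to\widehat{\mathbb C}\setminus\{\lambda,\mu\}$ whose fibers are cosets of $\pi i\mathbb Z$, and it tends to $\mu$ as $\operatorname{Re}z\to-\infty$. Differentiation gives

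$$f_\lambda'=\rho\,(1-f_\lambda/\lambda)(1-f_\lambda/\mu). \tag{2}$$

Each iterate $f_\lambda^N$ is defined and locally injective outside a countable closed set, and its fixed points are isolated.

The set $\{(\lambda,z):z\in A_\lambda\}$ is open, because a small disc about $0$ is contracted by all nearby maps. In particular $\mathcal S$ is open.

By (F), the immediate basin of $0$ contains $\lambda$ or $\mu$. Also by (F), a map in $\mathcal S$ has no parabolic cycle and no attracting cycle other than $0$. Since $f_\rho=\rho\tanh z$ is odd, $\rho\in\mathcal S$.

The identity $f_{-\mu}(z)=-f_\lambda(-z)$ shows that the involution $\lambda\mapsto-\mu$ preserves $\mathcal S$ and exchanges the roles of the asymptotic values. In all three cases $\lambda_0\notin\mathcal S$. So we may and do assume that

$$\lambda_0\notin A_{\lambda_0},\qquad \mu_0=\mu(\lambda_0)\text{ lies in the immediate basin of }0.$$

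For $\lambda$ near $\lambda_0$ we then have $\lambda\in\mathcal S$ if and only if $\lambda\in A_\lambda$.

Write $h_n(\lambda)=f_\lambda^n(\lambda)$. Let $\Lambda_n$ be the set of parameters for which the first $n$ iterates of both asymptotic values are finite. *Each $\Lambda_n$ is a connected open set containing $\mathcal S$.* Indeed $\Lambda_0=\Lambda$. Inductively, $f_\lambda^n(\lambda)$ and $f_\lambda^n(\mu)$ are meromorphic on $\Lambda_{n-1}$ and finite at $\rho$, and $\Lambda_n$ is obtained by removing their poles.

Let $Y_N$ be the set of $\lambda\in\Lambda_N$ for which $f_\lambda^N$ has a fixed point of multiplier $1$.

**Lemma 1.** *(a) Let $\lambda_k\to\lambda_*\in\Lambda_N$, and let $z_k$ be fixed points of $f_{\lambda_k}^N$ with bounded multipliers. Then a subsequence of $(z_k)$ converges to a fixed point of $f_{\lambda_*}^N$.*

*(b) $Y_N$ has no accumulation point in $\Lambda_N$.*

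*Proof.* (a) Pass to a subsequence with $f_{\lambda_k}^j(z_k)\to e_j\in\widehat{\mathbb C}$ for each $j\in\mathbb Z/N$. Whenever $e_j$ is finite, $e_{j+1}=f_{\lambda_*}(e_j)$.

Suppose some $e_j=\infty$. The multiplier is a product of $N$ factors of the form (2), and one of them tends to $\infty$. So another tends to $0$, which means that some $e_i$ is an asymptotic value of $f_{\lambda_*}$. Since $\lambda_*\in\Lambda_N$, all of $e_i,\dots,e_{i+N-1}$ are then finite, a contradiction.

(b) Let $\lambda_*\in\Lambda_N$. By (a), $f_{\lambda_*}^N$ has only finitely many fixed points of multiplier $1$. Surround them by small disjoint closed discs containing no other fixed points. By (a) again, for $\lambda$ near $\lambda_*$ these discs contain all fixed points of $f_\lambda^N$ of multiplier $1$.

Take the product of $(f_\lambda^N)'(z)-1$ over all fixed points $z$ in the discs, counted with multiplicity. By Weierstrass preparation it is holomorphic in $\lambda$, and it vanishes exactly on $Y_N$. So $Y_N$ is locally the zero set of a holomorphic function. Since $\Lambda_N$ is connected and $\rho\notin Y_N$, the identity theorem gives (b). ∎

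## 3. Case (i) and virtual centers

Suppose $h_n(\lambda_0)=\infty$. Then $\lambda_0\in\Lambda_{n-1}$ is a pole of $h_n$. So $h_n=-s^{-d}$, with $d\geq1$, in some local coordinate $s$ centered at $\lambda_0$. As $s\downarrow0$ through real values, $h_n\to-\infty$. By (1),
$$h_{n+1}(\lambda(s))\longrightarrow\mu_0\in A_{\lambda_0}.$$
By openness, $h_{n+1}(\lambda(s))\in A_{\lambda(s)}$ for all small $s>0$. Hence $\lambda(s)\in\mathcal S$, which proves case (i). ∎

A virtual center $\lambda_0\in\Lambda$ of period $N$ cannot lie in $\Lambda_N$. Otherwise Lemma 1(a) would give a cycle of multiplier $0$, although $f_{\lambda_0}$ has no critical point. So $\lambda_0$ satisfies (i).

In [CJK1] the puncture $\infty$ is also called a virtual center. Formula (1) extends holomorphically to $\lambda=\infty$, with $f_\infty=\frac\rho2(e^{2z}-1)$, and $\mu(\infty)=-\rho/2$ is attracted to $0$ by (F). The argument above, with $n=0$, shows that all large negative $\lambda$ lie in $\mathcal S$. By symmetry, $\rho/2$ is accessible too.

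## 4. Rays

Fix $\lambda\in\Lambda$ and write $f=f_\lambda$ and $A=A_\lambda$. Let $P=P_\lambda$ be the closure in $\widehat{\mathbb C}$ of the union of the orbits of $\lambda$ and $\mu$. It contains $0$, $\lambda$ and $\mu$, and preimages of points outside $P$ lie outside $P$. Diameters of sets and distances between sets are spherical.

A *ray* of an iterate $F=f^N$ is a continuous curve $\gamma:[0,\infty)\to\mathbb C$ with
$$F(\gamma(t+1))=\gamma(t).$$
It need not be injective. It *lands* at $e$ if $\gamma(t)\to e$ as $t\to\infty$.

**Lemma 2.** *Let $\Omega\subset\widehat{\mathbb C}\setminus P$ be a simply connected domain meeting $A$. The branches of all the $f^{-k}$ on $\Omega$ form a normal family. The diameters of the images of any compact subset of $\Omega$ under these branches tend uniformly to $0$ as $k\to\infty$.*

*Proof.* The branches exist by the covering property. They omit $P$, so Montel's theorem gives normality.

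Suppose that branches $g_j$ of $f^{-k_j}$, with $k_j\to\infty$, converge to a nonconstant $g$. Take $y\in\Omega\cap A$. By Hurwitz's theorem, $g(y)=g_j(y_j)$ for some $y_j\to y$. Thus $f^{k_j}(g(y))=y_j\in A$ for large $j$. Hence $g(y)\in A$, and so $y_j\to0$. This contradicts $y\notin P$. ∎

**Lemma 3.** *If $\lambda\in\Lambda_N\setminus Y_N$, then every ray of $F=f^N$ in $A\setminus P$ lands at a repelling fixed point of $F$.*

*Proof.* Cut $\gamma[0,1]$ into finitely many pieces, each inside a disc in $A\setminus P$. Lemma 2 gives $\operatorname{diam}\gamma[n,n+1]\to0$. So each accumulation point of $\gamma$ is either fixed by $F$ or outside the domain of $F$. The accumulation set is therefore countable. It is also connected, so it is a point.

This applies to each of the rays $t\mapsto f^j(\gamma(t+1))$, $0\le j\le N$, and gives landing points $e_j$ indexed by $j\in\mathbb Z/N$. If $e_j$ is finite, then $e_{j+1}=f(e_j)$. If $e_j=\infty$, then $e_{j+1}$ is an asymptotic value. Since $\lambda\in\Lambda_N$, this makes $e_{j+1},\dots,e_{j+N}=e_j$ all finite, a contradiction.

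So $e_0$ is a fixed point of $F$. By (S), applied to the local inverse of $F$, it is repelling or has multiplier $1$. The latter is excluded because $\lambda\notin Y_N$. ∎

**Lemma 4.** *Let $\lambda=\lambda_0$ be as in (ii) or (iii), and let $z_0$ be a point of the cycle in question. Then some iterate of $f$ has a ray in $A\setminus P$ landing at $z_0$. This iterate fixes $z_0$, with multiplier $1$ in case (iii).*

*Proof.* The orbit of $\lambda_0$ lands on the cycle in case (ii), and converges to it by (F) in case (iii). So $P$ is a countable compact subset of $\mathbb C$.

The immediate basin $A^0$ of $0$ contains $\mu_0$ but not $\lambda_0$. Lifting paths in $A^0\setminus\{\mu_0\}$ joins every point of $f^{-1}(A^0)$ to a left half-plane contained in $f^{-1}(A^0)$. So $f^{-1}(A^0)$ is connected, and hence equals $A^0$. It follows that $A=A^0$ and that $A\setminus P$ is connected.

*Step 1: a backward invariant neighborhood.* Choose $F=f^N$ fixing $z_0$, with multiplier $1$ in case (iii). Let $G$ be its local inverse at $z_0$. For a small disc $B$ centered at $z_0$, put $K=\overline A\cap\overline B$. Then

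$$|G(z)-z_0|<|z-z_0|\qquad\text{for all } z\in K\setminus\{z_0\}. \tag{3}$$

This is clear in case (ii). In case (iii), in the coordinate $\zeta=z-z_0$ we have $G=\zeta(1-b\zeta^\nu+\cdots)$. The open attracting petals of $F$ miss $\overline A$. So (L) gives $|\arg(b\zeta^\nu)|<\pi/4$ on $K\setminus\{z_0\}$, and (3) follows.

By (3) and compactness, $G$ maps $A\cap B$ into itself, $G(K)$ is a compact subset of $K\cap B$, and $G^n\to z_0$ uniformly on $K$.

It now suffices to find $y\notin P$ and $l\geq1$ such that $y$ and $G^l(y)$ lie in the same component of $A\cap B$. Indeed, join them in that component by a path $\gamma|_{[0,1]}$ avoiding the countable set $P$, and put $\gamma(t+1)=G^l(\gamma(t))$. This is a ray of $F^l$ with the required properties.

*Step 2: a parent map.* Choose a closed left half-plane $H\subset A\setminus P$ and a point $x\in f(H)\setminus(P\cup H)$. By periodicity, $f^{-1}(x)\subset H$. Join $x$ to $H$ by a simple polygonal arc in $A\setminus P$ that meets $H$ only at its endpoint. Let $T\subset A$ be the union of $H$ and this arc. Then $\overline T=T\cup\{\infty\}$ is a closed spherical disc with an arc attached. So it has a simply connected neighborhood $\Omega$ disjoint from $P$.

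Put $V_k=f^{-k}(x)\subset A\setminus P$. For $y\in V_k$ with $k\ge1$, we have $f^{k-1}(y)\in T$. Let $g_y$ be the branch of $f^{-(k-1)}$ on $\Omega$ that sends this point to $y$. Define the *parent* of $y$ by
$$\tau(y)=g_y(x)\in V_{k-1}.$$
It has three properties.

1. The points $y$ and $\tau(y)$ lie in the connected set $g_y(T)\subset A$. By Lemma 2, its diameter tends uniformly to $0$ as $k\to\infty$.
2. For $k\ge2$ we have $f\circ\tau=\tau\circ f$ on $V_k$, because $f\circ g_y=g_{f(y)}$.
3. The map $\tau$ sends bounded subsets of $V_k$ to bounded sets. This is trivial for $k=1$. For $k\ge2$ the $g_y$ form a normal family omitting $\infty$. If $g_y(x)\to\infty$ along a sequence, Hurwitz's theorem gives $g_y\to\infty$ uniformly on $\overline T$, and so $y\to\infty$.

*Step 3: pigeonhole.* Some $V_k$ meets $B$. Otherwise the iterates of $f$ on $B$ would omit $V_1$ and, being open maps, its accumulation point $\infty$. They would then be defined and normal on $B$, which is impossible at a repelling or parabolic point. Applying $G$, we find $y_0\in V_k\cap B$ with $k$ as large as we like.

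Take $k$ so large that, at all levels above $k$, the diameters in property 1 are less than $\operatorname{dist}(G(K),\partial B)/N$. Define
$$y_{n+1}=\tau^N(G(y_n)).$$
By induction, $y_{n+1}\in V_k\cap B$, and $y_{n+1}$ lies in the same component of $A\cap B$ as $G(y_n)$. Since $G$ maps components into components, $y_{n+l}$ and $G^l(y_n)$ lie in the same component for all $n$ and $l$. So it remains to show that the sequence $(y_n)$ repeats a value.

By property 2,
$$f^i(y_{n+1})=\tau^N\big(f^i(G(y_n))\big)\qquad(0\le i\le k).$$
The map $f^i\circ G$ is bounded on $B$ if $i<N$, and equals $f^{i-N}$ if $i\ge N$. By property 3 and induction on $i$, each sequence $(f^i(y_n))_n$ is bounded.

Now $f^k(y_n)=x$ for all $n$, and a bounded subset of the $f$-preimage of a finite set is finite. Descending from $i=k$ to $i=0$, we conclude that $(y_n)$ takes only finitely many values. ∎

For the rest of the paper, $\gamma$ is the ray given by Lemma 4, and $f_{\lambda_0}^N$ is the iterate to which it belongs.

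## 5. Case (ii)

Let $h_n(\lambda_0)=z_0$. Let $\alpha(\lambda)$ be the repelling fixed point of $f_\lambda^N$ that continues $z_0$, and let $M(\lambda)$ be its multiplier. By (K) there are univalent maps $\psi_\lambda$ on a fixed disc about $0$, holomorphic in $\lambda$, with
$$\psi_\lambda(0)=\alpha(\lambda),\qquad f_\lambda^N\big(\psi_\lambda(w/M(\lambda))\big)=\psi_\lambda(w).$$

The function $\psi_\lambda^{-1}(h_n(\lambda))$ vanishes at $\lambda_0$, but not identically. Otherwise $h_{n+N}=h_n$ near $\lambda_0$, and hence throughout $\Lambda_{n+N}$. This forces $h_n=0$ on the nonempty open set $\mathcal S$, and hence throughout $\Lambda_{n+N}$, whereas $z_0\neq0$. So, in some local coordinate $s$ centered at $\lambda_0$,
$$\psi_\lambda^{-1}(h_n(\lambda))=s^d,\qquad d\ge1.$$

After dropping an initial part of $\gamma$, write $\gamma(t)=\psi_{\lambda_0}(e^{u(t)})$ with $u$ continuous. Then $u(t)-u(t+1)$ is a continuous logarithm of $M(\lambda_0)$, so it is a constant $L(\lambda_0)$. Extend it to a holomorphic logarithm $L(\lambda)$ of $M(\lambda)$. The function $c(t)=u(t)+tL(\lambda_0)$ has period $1$. For $\lambda$ near $\lambda_0$,
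$$\gamma_\lambda(t)=\psi_\lambda\big(e^{c(t)-tL(\lambda)}\big)$$
is therefore a ray of $f_\lambda^N$. By openness $\gamma_\lambda[0,1]\subset A_\lambda$, so the whole ray lies in $A_\lambda$.

On a small closed disc about $s=0$, $\operatorname{Re}L$ has a positive lower bound. So the maps
$$s\longmapsto\exp\frac{c(t)-tL(\lambda(s))}{d}$$
and their $s$-derivatives tend uniformly to $0$ as $t\to\infty$. For large $t$ they are uniform contractions of the disc. Their fixed points $s(t)$ depend continuously on $t$ and tend to $0$. At $\lambda=\lambda(s(t))$ we have $h_n(\lambda)=\gamma_\lambda(t)\in A_\lambda$, so $\lambda\in\mathcal S$. This proves case (ii). ∎

## 6. Case (iii)

We use the following fact from plane topology.

**Lemma 5.** *Let $\Sigma=\{s:0<|s|\le\delta,\ 0\le\arg s\le\theta\}$, where $0<\theta\le\pi$, and let $I_0,I_1$ be its radial sides. Suppose $\Sigma$ is covered by relatively open sets $W_0,W_1,U$ with*
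$$W_0\cap W_1=\emptyset,\qquad I_0\subset W_0,\qquad I_1\subset W_1.$$
*Then $U$ contains a curve tending to $0$.*

*Proof.* For $j=0,1$, the set $E_j=I_j\cup\big(\Sigma\setminus(U\cup W_{1-j})\big)$ is closed in $\mathbb C\setminus\{0\}$ and contained in $W_j$. So there is a smooth real function $\chi$ on $\mathbb C\setminus\{0\}$ equal to $j$ on $E_j$. By Sard's theorem, choose $r\in(0,1)$ that is a regular value both of $\chi$ and of its restriction to the circle $|s|=\delta$.

The set $\Gamma=\Sigma\cap\chi^{-1}(r)$ misses $E_0\cup E_1$, so it lies in $U$ and misses the radial sides. It is a 1-manifold, closed in $\Sigma$, whose boundary consists of its points on the outer arc. Their number is odd, because $\chi$ goes from $0$ to $1$ along that arc.

A compact component of $\Gamma$ has zero or two boundary points. So some component is homeomorphic to $[0,\infty)$. Being closed in $\Sigma$, it eventually leaves every compact subset of $\Sigma$. That is, it tends to $0$. ∎

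*Step 1: a local parameter.* Let $z_0$ have period $p$, and let its multiplier be a primitive $q$-th root of unity. Then $pq$ divides $N$. Each cycle of parabolic domains attached to this cycle accounts for exactly $q$ attracting petals at $z_0$. By (F), each such cycle contains $\lambda_0$. So there are exactly $q$ attracting petals.

Put $\lambda=\lambda_0+s^2$. Then $f_\lambda^p$ has a fixed point $\alpha(s)$, holomorphic in $s$, with $\alpha(0)=z_0$. For $q>1$ this is the implicit function theorem. For $q=1$ the fixed point $z_0$ is double. The nearby fixed points then solve a quadratic equation with coefficients holomorphic in $\lambda$, and its discriminant has a square root holomorphic in $s$.

Write $F_s=f_{\lambda(s)}^N$, let $G_s$ be its local inverse at $\alpha(s)$, and put $M(s)=F_s'(\alpha(s))$. Since $\lambda_0\in\Lambda_N$, Lemma 1(b) gives $\lambda(s)\in\Lambda_N\setminus Y_N$ for small $s\ne0$. So $M\not\equiv1$, and after a holomorphic change of the coordinate $s$,
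$$M(s)=1+s^d,\qquad d\ge1.$$
We will apply Lemma 5 with $\theta=\pi/d$, with $\delta$ small, and with $U=\{s\in\Sigma:\lambda(s)\in\mathcal S\}$.

*Step 2: the open cover.* For $0\le t\le1$ put
$$\gamma_s(t)=\gamma(t)+(1-t)\big(F_s(\gamma(1))-\gamma(0)\big).$$
Then $F_s(\gamma_s(1))=\gamma_s(0)$. Extend $\gamma_s$ as far as possible by lifting, according to $F_s(\gamma_s(t+1))=\gamma_s(t)$. In particular $\gamma_0=\gamma$.

The map $(s,z)\mapsto(s,F_s(z))$ is a local homeomorphism, so the extension is unique. For the same reason, if it exists on $[0,n]$ for one value of $s$, then it exists there for all nearby values and varies continuously. Define
$$\begin{aligned}
W_0&=\{s\in\Sigma:\ \gamma_s\text{ is a ray landing at }\alpha(s),\text{ and }\alpha(s)\text{ is repelling}\},\\
W_1&=\{s\in\Sigma:\ \gamma_s\text{ is a ray landing at a repelling fixed point of }F_s\text{ other than }\alpha(s)\}.
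\end{aligned}$$

These sets are disjoint. To see that they are open, suppose $\gamma_{s_*}$ lands at a repelling fixed point $\beta$. Choose a small open disc $\Delta$ about $\beta$ that the local inverse of $F_s$ contracts into itself for all $s$ near $s_*$. Choose $n$ with $\gamma_{s_*}[n,n+1]\subset\Delta$. For nearby $s$ we still have $\gamma_s[n,n+1]\subset\Delta$. Iterating the local inverse extends $\gamma_s$ to a ray landing at the unique fixed point in $\Delta$. For $s$ near $s_*$, this fixed point equals $\alpha(s)$ if and only if $\beta=\alpha(s_*)$.

Next we show that $\Sigma=W_0\cup W_1\cup U$. For small $s$, the arc $\gamma_s[0,1]$ lies in $A_{\lambda(s)}$. It also misses the closure of the orbit of $\mu(\lambda(s))$. Indeed, all but a fixed finite number of points of that orbit lie in a small disc about $0$ away from the arc, and the others move continuously.

If $s\notin U$, then the closure of the orbit of $\lambda(s)$ misses $A_{\lambda(s)}$. So the arc lies in $A_{\lambda(s)}\setminus P_{\lambda(s)}$. By the covering property it extends to a ray in that set, and Lemma 3 gives $s\in W_0\cup W_1$.

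*Step 3: the side $\arg s=\pi/d$ lies in $W_1$.* Here $M(s)=1-|s|^d$, so $\alpha(s)\ne0$ is attracting. Hence $s\notin W_0$, and $s\notin U$ by (F). Therefore $s\in W_1$.

*Step 4: the side $s>0$ lies in $W_0$.* Use a coordinate $\zeta$ centered at $\alpha(s)$. The multiplier $m(s)$ of $f_{\lambda(s)}^p$ at $\alpha(s)$ satisfies $m(s)^j\neq m(s)$ for $2\le j\le q$. So successive substitutions $\zeta\mapsto\zeta+c_j(s)\zeta^j$, holomorphic in $s$, remove the terms of degrees $2,\dots,q$ from $f_{\lambda(s)}^p$. These terms are then absent from $G_s$ as well:
$$G_s(\zeta)=M(s)^{-1}\zeta\,\big(1-b(s)\zeta^q+O(\zeta^{q+1})\big).$$
Here $b(0)\ne0$, because there are exactly $q$ attracting petals. The function $w_s=1/(q\,b(s)\zeta^q)$ therefore satisfies

$$w_s\circ G_s=M(s)^q\,\big(w_s+1+O(\zeta)\big), \tag{4}$$

uniformly for small $s$.

Fix a large $R$ and let $\Pi_s=\{\operatorname{Re}w_s>R\}$, a union of $q$ small petals at $\alpha(s)$. For $s\ge0$, the number $M(s)$ is real and at least $1$. So (4) shows that $G_s$ increases $\operatorname{Re}w_s$ by at least $1/2$ on $\Pi_s$. Thus $G_s(\Pi_s)\subset\Pi_s$, and $G_s^n\to\alpha(s)$ uniformly on $\Pi_s$.

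Since $\gamma$ lands at $z_0$, (4) also gives $w_0(\gamma(t+1))=w_0(\gamma(t))+1+o(1)$. So $\gamma[n,n+1]\subset\Pi_0$ for some $n$. By continuity, $\gamma_s[n,n+1]\subset\Pi_s$ for all small $s$. For small $s>0$, iterating $G_s$ extends $\gamma_s$ to a ray landing at $\alpha(s)$. This point is repelling, so $s\in W_0$.

Lemma 5 now gives a curve $s(t)\to0$ in $U$. Then $\lambda(s(t))$ is a curve in $\mathcal S$ tending to $\lambda_0$. This proves case (iii) and completes the proof of the Theorem. ∎
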